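# Characterizing the Scoring Rules for Obtaining Candidate Orderings from Approval Ballots

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axis rule orders the candidates so that approval ballots are close to being intervals. Delemazure, Dong, Peters, and Tydrichová (2024) study *scoring rules*, which minimize a sum of ballot costs, and ask for an axiomatic characterization of this class based on reinforcement. We give one. Reinforcement is a condition on three profiles, and we strengthen it to another condition on three profiles, called *shape reinforcement*. For every number of candidates, a rule that is consistent with linearity is a neutral scoring rule if and only if it satisfies shape reinforcement and continuity. When the set of candidates can vary, ordinary reinforcement suffices, provided that neutrality is strengthened and unapproved candidates are irrelevant. We use these tools to characterize the Forbidden Triples rule among all axis rules. Finally, we show that anonymity, reinforcement, continuity, and consistency with linearity alone do not force a rule to be a scoring rule.

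## 1 Introduction

Suppose that we want to arrange political candidates from left to right, or archaeological finds from old to new, using only binary data. Ideally, every voter approves an interval of the resulting *axis*. Real data rarely allow this, so we need a rule that chooses among imperfect axes.

Delemazure et al. (2024) compare five such rules. All five assign a cost to each ballot and minimize the total cost. Their impossibility theorem for the two clone axioms and their characterization of Voter Deletion both *assume* this additive form. For single-winner elections, Young's (1975) theorem justifies the assumption by deriving it from reinforcement, continuity, and symmetry. Delemazure et al. leave open whether such a foundation exists for axes. The obstacle they identify is that neutrality is weak: there are $m!/2$ outcomes, and renaming the candidates realizes only a tiny fraction of their permutations.

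We provide this foundation. The *shape* of a ballot on an axis is its pattern of approvals, read along the axis. Our results are as follows.

- **Fixed candidates (Theorem 1).** A rule that is consistent with linearity is a neutral scoring rule if and only if it satisfies continuity and shape reinforcement. This axiom involves three profiles, regardless of $m$. It implies anonymity, neutrality, and reinforcement.
- **Variable candidates (Theorem 2).** Among rules that ignore unapproved candidates, ordinary reinforcement characterizes the local scoring rules, together with the basic axioms and a stronger form of neutrality. All five rules of Delemazure et al. are covered.
- **Forbidden Triples (Theorem 3).** Two further axioms single out the rule that performed best in most of their experiments.
- **A counterexample (Theorem 4).** There is an anonymous, reinforcing, continuous rule that is consistent with linearity and is not a scoring rule.

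The main idea is that the whole cost function is determined by two comparisons. One is between an axis and the axis with its first two candidates swapped. The other is between an axis and the axis with all but its last candidate reversed. Two profiles fix these comparisons, which leaves the third profile free to test any other axis.

Our characterizations use more than Young's original axioms, and the rule in Theorem 4 is not neutral. We do not determine whether Young's axioms, including ordinary neutrality, already suffice for rules that are consistent with linearity.

## 2 Related Work

Single-winner scoring rules were characterized by Smith (1973) and Young (1975). Myerson (1995) extends the result to arbitrary ballots, assuming that every permutation of the outcomes is a symmetry. Pivato (2013) shows that without such symmetry, reinforcement yields only a weaker representation. For rank aggregation, Conitzer et al. (2009) conjectured an analogue of Young's theorem, while Young and Levenglick (1978) and Lederer (2024) characterize Kemeny's rule and a class containing it. For committees, Skowron et al. (2019) and Lackner and Skowron (2021) characterize scoring rules that *rank* all outcomes, and Dong and Lederer (2024) characterize subclasses of rules that only *choose* outcomes. We work with choice rules. From this literature we borrow Young's extension of a rule to rational vectors and the use of separating hyperplanes.

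Shape reinforcement is a cancellation condition in the sense of Kraft et al. (1959) and Scott (1964). Additive representations usually need such conditions for unboundedly many comparisons. For example, weighted voting games are characterized by trade robustness, but not by trades among any fixed number of coalitions (Taylor and Zwicker, 1992, 1995). The point of Theorem 1 is that three comparisons are enough for axes. Our counterexample is built around a well-known non-projective fan from Fulton (1993).

## 3 Preliminaries

We follow the model of Delemazure et al. (2024). Write $[i,j]=\{i,\dots,j\}$. Let $C=[1,m]$ be the set of *candidates*, with $m\ge 3$, and let $\mathcal B$ be the set of *ballots*, that is, non-empty subsets of $C$. A *profile* is a non-empty finite list of ballots. We write $P+Q$ for the combination of two profiles and $kP$ for $k$ copies of $P$.

An *axis* $\triangleleft$ is a linear order of $C$. A ballot is an *interval* of $\triangleleft$ if its members are consecutive. Let $\operatorname{con}(P)$ be the set of axes of which every ballot in $P$ is an interval, and call $P$ *linear* if this set is non-empty.

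An *axis rule* $f$ maps each profile to a non-empty set of axes that is closed under reversal. It is *anonymous* if the order of the ballots is irrelevant, and *neutral* if it commutes with renaming the candidates. It is *consistent with linearity* if $f(P)=\operatorname{con}(P)$ for all linear $P$. It is a *scoring rule* if it selects the axes minimizing $\sum_{A\in P}\mathsf{cost}(A,\triangleleft)$ for some non-negative cost function. For example, *Forbidden Triples* (FT) counts the triples $x\triangleleft y\triangleleft z$ with $x,z\in A$ and $y\notin A$.

The *approval vector* of $A$ on $\triangleleft$ is the 0/1 vector recording which positions hold members of $A$. The *shape* of $A$ on $\triangleleft$ is this vector up to reversal. Let $\operatorname{sh}(P,\triangleleft)$ be the multiset of shapes of the ballots in $P$. We use the following known result.

**Fact 1** (Delemazure et al., 2024, Lemma 1). *A neutral scoring rule that is consistent with linearity is induced by a cost function that depends only on the shape of the ballot and is zero exactly on intervals.*

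## 4 Axioms

We begin with two standard axioms. Every scoring rule satisfies both.

> **Reinforcement.** If $f(P)\cap f(Q)\ne\emptyset$, then $f(P+Q)=f(P)\cap f(Q)$.

> **Continuity.** For all profiles $P$ and $Q$, there is $k\ge1$ with $f(kP+Q)\subseteq f(P)$.

Now consider three electorates. Sort the columns of each approval matrix by an axis chosen for that electorate, and stack the three matrices. Suppose that three other axes produce the same stack, up to reordering and mirroring rows. Then they fit the data equally well, and our new axiom requires that they be chosen too.

> **Shape reinforcement.** Let $\triangleleft_i\in f(P_i)$ for $i=1,2,3$, and let $\triangleleft'_1,\triangleleft'_2,\triangleleft'_3$ be axes with
> $$\textstyle\sum_{i=1}^3\operatorname{sh}(P_i,\triangleleft_i)=\sum_{i=1}^3\operatorname{sh}(P_i,\triangleleft'_i).$$
> Then $\triangleleft'_i\in f(P_i)$ for every $i$.

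*Weak shape reinforcement* requires the conclusion only for at least one $i$.

**Proposition 1.** *Shape reinforcement implies anonymity, neutrality, and reinforcement.*

*Proof.* Let $P'$ arise from $P$ by reordering the ballots and renaming the candidates by a permutation $\tau$. Let $\triangleleft\in f(P)$ and $\triangleleft'\in f(P')$. Apply the axiom to $P,P',P$, replacing the axes $(\triangleleft,\triangleleft',\triangleleft)$ by $(\tau^{-1}(\triangleleft'),\tau(\triangleleft),\triangleleft)$. This gives $\tau^{-1}(\triangleleft')\in f(P)$ and $\tau(\triangleleft)\in f(P')$. Hence $f(P')=\tau(f(P))$.

Next, let $\triangleleft\in f(P)\cap f(Q)$ and $\triangleleft'\in f(P+Q)$. Apply the axiom to $P,Q,P+Q$, replacing $(\triangleleft,\triangleleft,\triangleleft')$ by $(\triangleleft',\triangleleft',\triangleleft)$. This gives $\triangleleft\in f(P+Q)$ and $\triangleleft'\in f(P)\cap f(Q)$. ∎

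## 5 Characterizations

### 5.1 Scoring Rules

**Theorem 1.** *Let $m\ge3$, and let $f$ be an axis rule that is consistent with linearity. The following are equivalent.*

1. *$f$ is a neutral scoring rule.*
2. *$f$ satisfies continuity and shape reinforcement.*
3. *$f$ satisfies anonymity, neutrality, reinforcement, continuity, and weak shape reinforcement.*

To see that (1) implies (2), take the cost function from Fact 1. In the premise of shape reinforcement, the two triples of axes have the same total cost. Since each $\triangleleft_i$ is optimal for $P_i$, so is each $\triangleleft'_i$. Proposition 1 shows that (2) implies (3). In the rest of this subsection, we assume (3) and prove (1).

**Profiles as vectors.** By anonymity, a profile is a vector in $\mathbb N^{\mathcal B}$. Let $\mathbf 1$ contain every ballot once. By neutrality, $f(\mathbf 1)$ contains all axes, so reinforcement gives $f(kp+l\mathbf 1)=f(p)$ for $k\ge1$ and $l\ge0$. This identity extends $f$ uniquely to $\mathbb Q^{\mathcal B}$. The extension is neutral, reinforcing, and invariant under positive scaling. Continuity and reinforcement give, for all $p,q\in\mathbb Q^{\mathcal B}$,

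$$f(p+\varepsilon q)\subseteq f(p)\quad\text{for all sufficiently small rational }\varepsilon>0. \tag{1}$$

For a permutation $g$ of $C$, let $\triangleleft_g$ be the axis with candidate $c$ in position $g(c)$. Write $e$ for the identity and $\rho(i)=m+1-i$ for the reversal. Let $gp$ be the vector obtained from $p$ by renaming each ballot $A$ to $g(A)$. Define

$$K=\{p:\triangleleft_e\in f(p)\},\qquad K^\circ=\{p: f(p)=\{\triangleleft_e,\triangleleft_\rho\}\}.$$

By neutrality, $\triangleleft_g\in f(p)$ if and only if $gp\in K$. Reinforcement gives $K+K^\circ\subseteq K^\circ$. The profile $p_0$ consisting of all intervals of $\triangleleft_e$ lies in $K^\circ$.

A vector $s\in\mathbb R^{\mathcal B}$ defines the cost function $\mathsf{cost}(A,\triangleleft_g)=s(g(A))$. We call $s$ *symmetric* if $s(\rho(A))=s(A)$ for all $A$. Put

$$D_gs(A)=s(g(A))-s(A),$$

so that $D_gs\cdot p$ is the cost of $\triangleleft_g$ on $p$ minus the cost of $\triangleleft_e$. Call $u\in\mathbb R^{\mathcal B}$ *valid* if $u\cdot p\ge0$ for all $p\in K$. Our first goal is a single $s$ for which every $D_gs$ is valid.

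**Lemma 1.** *If $u\ne0$ is valid, then $u\cdot p>0$ for all $p\in K^\circ$.*

*Proof.* Choose a rational $q$ with $u\cdot q<0$. By (1), $p+\varepsilon q\in K$ for some $\varepsilon>0$. Hence $u\cdot p\ge-\varepsilon\, u\cdot q>0$. ∎

**Two comparisons determine the costs.** Let $h_1$ reverse $[1,2]$ and let $h_2$ reverse $[1,m-1]$, each fixing the other candidates. Then $\rho h_2$ is the cycle $(1\,2\cdots m)$, so $h_1$, $h_2$, and $\rho$ generate all permutations of $C$. Write $\bar c$ for the ballot $C\setminus\{c\}$.

**Lemma 2.** *Let $h\in\{h_1,h_2\}$. Let $u$ and $u'$ be valid vectors with $u(h(A))=-u(A)$ and $u'(h(A))=-u'(A)$ for all $A$. If $u\ne0$, then $u(\bar 1)>0$. If $u(\bar 1)=u'(\bar 1)$, then $u=u'$.*

*Proof.* Say that $h$ reverses $[1,k]$. Let $p_h$ consist of the ballot $[1,k+1]$ and the pairs $\{i,i+1\}$ for $i\ne k$. The pairs force $[1,k]$ and $[k+1,m]$ to appear as blocks, each in increasing or decreasing order. The remaining ballot puts $k+1$ next to the first block. So $f(p_h)=\operatorname{con}(p_h)$ consists of $\triangleleft_e$, $\triangleleft_h$, and their reverses.

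If $\triangleleft_h\in f(p)$, then $hp\in K$, and so $u\cdot p=-u\cdot hp\le0$. In particular, $u\cdot p_h=0$. The same holds for $u'$.

The ballot $\bar1$ is an interval of $\triangleleft_e$ but not of $\triangleleft_h$. Adding it to $p_h$ therefore gives a profile in $K^\circ$, and Lemma 1 yields the first claim.

For the second claim, we may now assume that both vectors are non-zero. If they are not positive multiples of each other, there is a rational $q$ with $u\cdot q>0>u'\cdot q$. Then $f(p_h+\varepsilon q)$ contains neither $\triangleleft_h$ nor $\triangleleft_e$ for any $\varepsilon>0$, contradicting (1). So they are positive multiples, and they agree on $\bar1$. ∎

Call $s$ *admissible* if it is symmetric and both $D_{h_1}s$ and $D_{h_2}s$ are valid. Put $\kappa(s)=s(\bar2)-s(\bar1)$.

**Lemma 3.** *Let $s$ and $s'$ be admissible. Then $\kappa(s)\ge0$. If $\kappa(s)=\kappa(s')$, then $s(A)-s'(A)$ depends only on $|A|$. In particular, if $\kappa(s)=0$, then $D_gs=0$ for all $g$.*

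*Proof.* We have $h_1(\bar1)=\bar2$ and $\rho h_2(\bar1)=\bar2$. By symmetry of $s$,

$$D_{h_1}s(\bar1)=D_{h_2}s(\bar1)=\kappa(s).$$

Since each $h_i$ is an involution, $D_{h_i}s$ and $D_{h_i}s'$ satisfy the hypotheses of Lemma 2. Thus $\kappa(s)\ge0$, and $\kappa(s)=\kappa(s')$ implies $D_{h_i}s=D_{h_i}s'$ for $i=1,2$. Then $s-s'$ is invariant under $h_1$, $h_2$, and $\rho$, hence under all permutations. For the last claim, take $s'=0$. ∎

**Using the third profile.** The next lemma is the only place where we use weak shape reinforcement.

**Lemma 4.** *There is a symmetric $s$ with $\kappa(s)=1$ such that $D_gs$ is valid for every permutation $g$.*

*Proof.* Fix $g\notin\{e,\rho\}$, and let $(g_1,g_2,g_3)=(h_1,h_2,g)$. Consider

$$X=\Big\{y+\rho y\;:\; y=\sum_{i=1}^3(g_ip_i-p_i),\ \ p_1,p_2,p_3\in K^\circ\Big\}.$$

Suppose that $0\in X$. Scaling the $p_i$ by a common factor and adding multiples of $\mathbf 1$, we may assume that they are profiles. The equation $y+\rho y=0$ says exactly that $\sum_i\operatorname{sh}(p_i,\triangleleft_e)=\sum_i\operatorname{sh}(p_i,\triangleleft_{g_i})$. Weak shape reinforcement then gives $\triangleleft_{g_i}\in f(p_i)$ for some $i$, contradicting $p_i\in K^\circ$.

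So $0\notin X$. The set $X$ consists of rational vectors and is closed under rational convex combinations. A rational linear system with a non-negative real solution has a non-negative rational one, so $0$ is not in the real convex hull of $X$ either. By the proper separation theorem (Rockafellar, 1970, Theorem 11.3), there is $t\in\mathbb R^{\mathcal B}$ such that $x\mapsto t\cdot x$ is non-negative and not identically zero on $X$.

The vector $s^g(A)=t(A)+t(\rho(A))$ is symmetric and satisfies

$$\sum_{i=1}^3 D_{g_i}s^g\cdot p_i\ge0\qquad\text{for all }p_1,p_2,p_3\in K^\circ,$$

and the three vectors $D_{g_i}s^g$ are not all zero. Scaling two of the $p_i$ towards zero shows that each $D_{g_i}s^g$ is non-negative on $K^\circ$. It is then valid, because $p+\varepsilon p_0\in K^\circ$ for all $p\in K$ and $\varepsilon>0$.

Thus $s^g$ is admissible, and $\kappa(s^g)>0$ by Lemma 3. Rescale so that $\kappa(s^g)=1$. By Lemma 3 again, the vectors $s^g$ for different $g$ differ only by functions of $|A|$, which every $D_g$ maps to zero. So any one of them can serve as $s$. For $g\in\{e,\rho\}$, we have $D_gs=0$. ∎

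Fix this $s$. By neutrality, **every axis chosen by $f$ has minimum cost**. Subtracting a function of $|A|$, we may assume that the minimum of $s$ over the ballots of each size is zero. If $A$ is an interval of $\triangleleft_e$, then $\triangleleft_e$ is chosen for the profile $(A)$, so $s(A)=0$. Consequently, $s(\bar2)=1$.

It remains to show that every axis of minimum cost is chosen. The difficulty is that different axes might have identical costs on all ballots.

**Lemma 5.** *If $\triangleleft_e$ has minimum cost on a profile $p$, then $f(p)$ contains an axis $\triangleleft_g$ with $D_gs=0$.*

*Proof.* By Lemma 1, $D_gs\cdot p_0>0$ whenever $D_gs\ne0$. So for every $k$, the only axes of minimum cost on $kp+p_0$ are those with $D_gs=0$. By continuity, $f(kp+p_0)\subseteq f(p)$ for some $k$. ∎

**Lemma 6.** *If $s(A)=0$, then $A$ is an interval of $\triangleleft_e$.*

*Proof.* Let $\mathcal Z=\{A: s(A)=0\}$, and take $A,B\in\mathcal Z$. The profile $(A,B)$ is linear, since we can list $A\setminus B$, then $A\cap B$, then $B\setminus A$, then the rest. On this profile $\triangleleft_e$ has cost zero. By Lemma 5 and consistency with linearity, $A$ and $B$ are intervals of some $\triangleleft_g$ with $D_gs=0$. Every interval $J$ of this axis has $s(J)=s(g(J))=0$. Hence:

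- if $A\cap B\ne\emptyset$, then $A\cup B\in\mathcal Z$;
- if neither set contains the other, then $A\setminus B\in\mathcal Z$.

Suppose that some $A\in\mathcal Z$ has a hole at $j$, meaning that $j\notin A$ but $A$ meets both $[1,j-1]$ and $[j+1,m]$. Taking unions with these two intervals gives $\bar j\in\mathcal Z$. Choose the smallest $j\in[2,m-1]$ with $\bar j\in\mathcal Z$. Since $s(\bar2)=1$, we have $j\ge3$.

Subtracting the interval $\{j-1,j\}$ from $\bar j$ gives $C\setminus\{j-1,j\}\in\mathcal Z$. This set has a hole at $j-1$, so $\overline{j-1}\in\mathcal Z$, contradicting the choice of $j$. ∎

*Proof of Theorem 1.* If $D_gs=0$, then by Lemma 6 the permutation $g$ maps adjacent pairs to adjacent pairs, so $g\in\{e,\rho\}$. Lemma 5 now says that $\triangleleft_e$ is chosen whenever it has minimum cost. By neutrality, the same holds for every axis. Hence $f$ is the scoring rule given by $s$. ∎

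The proof also shows that the costs are essentially unique.

**Corollary 1.** *Suppose that $s,s'\in\mathbb R^{\mathcal B}$ induce the same rule, and that this rule is consistent with linearity. Then $s$ and $s'$ are symmetric, and $s'(A)=\lambda s(A)+\gamma(|A|)$ for some $\lambda>0$ and some function $\gamma$.*

*Proof.* The rule is a neutral scoring rule, so Lemmas 1–3 apply. Every $D_gs$ is valid. The vector $D_\rho s$ vanishes on $K$, so it is zero by Lemma 1. Thus $s$ is admissible, and $\kappa(s)>0$ because the rule does not always return all axes. The same holds for $s'$. Rescale and apply Lemma 3. ∎

### 5.2 Variable Sets of Candidates

We now let $C$ range over the finite subsets of an infinite set and write $f(P,C)$. Neutrality refers to all bijections between candidate sets. The other axioms are required for each $C$. In this setting, we can keep ordinary reinforcement and strengthen neutrality instead.

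The *trimmed shape* of a ballot is its shape with leading and trailing zeros removed. A scoring rule is *local* if its cost is a single function of the trimmed shape.

> **Shape neutrality.** If two axes give the same multiset of trimmed shapes on $P$, then either both belong to $f(P,C)$ or neither does.

> **Independence of unapproved candidates.** If $P$ is a profile on $C$ and $z\notin C$, then $\triangleleft\in f(P,C)$ if and only if the axis obtained by appending $z$ to $\triangleleft$ belongs to $f(P,C\cup\{z\})$.

All five rules of Delemazure et al. are local. They also satisfy the second axiom, since appending an unapproved candidate does not change their costs, and deleting one never increases them.

**Theorem 2.** *Let $f$ be consistent with linearity and independent of unapproved candidates. Then $f$ is a local scoring rule if and only if it satisfies neutrality, shape neutrality, reinforcement, and continuity.*

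*Proof.* Local scoring rules clearly satisfy the four axioms. For the converse, we first derive shape reinforcement. Take $P_i,\triangleleft_i,\triangleleft'_i$ as in its premise. By neutrality, we can move the three elections to disjoint candidate sets $C_1,C_2,C_3$, with union $C^*$.

Since choice sets are closed under reversal, independence lets us add unapproved candidates at either end. So for axes $\beta_i$ of $C_i$, the concatenation $\beta_1\beta_2\beta_3$ belongs to $f(P_i,C^*)$ if and only if $\beta_i\in f(P_i,C_i)$. By reinforcement,

$$\triangleleft_1\triangleleft_2\triangleleft_3\in\bigcap_{i=1}^3f(P_i,C^*)=f(P_1+P_2+P_3,C^*).$$

The axis $\triangleleft'_1\triangleleft'_2\triangleleft'_3$ gives the same trimmed shapes on the combined profile. By shape neutrality it also lies in this intersection, so $\triangleleft'_i\in f(P_i,C_i)$ for all $i$.

By Theorem 1, for each $m\ge3$ the rule is induced by a symmetric function $s_m$ of the approval vector that is zero exactly on intervals. By independence, the function $v\mapsto s_{m+1}(v0)$ also induces the rule on $m$ candidates. By Corollary 1, it is a positive multiple of $s_m$; the additive term vanishes because both are zero on intervals. Rescaling inductively, we get $s_{m+1}(v0)=s_m(v)$, and symmetry gives $s_{m+1}(0v)=s_m(v)$. So the cost depends only on the trimmed shape. For $m\le2$, all axes are chosen and all costs are zero. ∎

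### 5.3 Forbidden Triples

We return to a fixed set $C$. Our first axiom says that the result should not be biased when voters overlook candidates at random. Let $P^{1/2}$ be obtained from $P$ by replacing each ballot $A$ with $2^{m-|A|}$ copies of each non-empty subset of $A$. Up to scaling, this is the expected profile when each approval is independently dropped with probability $1/2$.

> **Omission invariance.** $f(P^{1/2})=f(P)$ for every profile $P$.

The second axiom says that once the candidates are divided into a left and a right group, the two groups can be ordered separately. It is similar in spirit to the choice set convexity of Dong and Lederer (2024).

> **Splicing.** If the concatenations $\alpha\beta$ and $\alpha'\beta'$ belong to $f(P)$, where $\alpha$ and $\alpha'$ order the same set, then $\alpha\beta'\in f(P)$.

**Theorem 3.** *For $m\ge3$, FT is the only axis rule that satisfies consistency with linearity, continuity, shape reinforcement, omission invariance, and splicing.*

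*Proof.* FT satisfies the first three axioms by Theorem 1. Count the candidates lying between each pair of approved candidates. Approved ones contribute $\binom{|A|}{3}$ in total, so

$$\mathsf{cost}_{\mathrm{FT}}(A,\triangleleft_e)=\sum_{\{i<j\}\subseteq A}(j-i-1)-\binom{|A|}{3}. \tag{2}$$

Random omissions multiply the expected value of the sum by $1/4$, and the last term does not depend on the axis. This gives omission invariance.

The FT cost of $A$ is also $\sum_{y\notin A}\ell_y(|A|-\ell_y)$, where $\ell_y$ counts the members of $A$ to the left of $y$. For a fixed division into two groups, the cost of $\alpha\beta$ is therefore a function of $\alpha$ plus a function of $\beta$. This gives splicing.

Conversely, let $f$ satisfy the axioms. By Theorem 1, it is induced by a vector $s$ that is zero exactly on intervals. Put $s(\emptyset)=0$, and use Möbius inversion to write $s(A)=\sum_{S\subseteq A}w(S)$. By omission invariance, $f$ is also induced by

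$$s'(A)=2^{-|A|}\sum_{B\subseteq A}s(B)=\sum_{S\subseteq A}2^{-|S|}w(S).$$

By Corollary 1, $s'-\lambda s$ depends only on the ballot size for some $\lambda$. Hence $(2^{-|S|}-\lambda)w(S)$ depends only on $|S|$.

On sets of size at most two, $w=s$. Pairs take both zero and positive values, which forces $\lambda=1/4$. So for $|S|\ge3$, the value $w(S)$ depends only on $|S|$. Writing $s_{ij}=s(\{i,j\})$, we obtain, for some function $\gamma$,

$$s(A)=\sum_{\{i<j\}\subseteq A}s_{ij}+\gamma(|A|). \tag{3}$$

We have $s_{i,i+1}=0$. Applying (3) to the interval $[i,i+2]$ shows that $s_{i,i+2}$ equals a constant $c$, which is positive.

Now let $i+2\le j<m$, and consider the transpositions $\sigma=(i\ \ i{+}1)$ and $\tau=(j\ \ j{+}1)$. Let $p$ consist of the ballots $[1,t]$ and $[t+1,m]$ for all $t\in[1,m-1]\setminus\{i,j\}$. Up to reversal, $\operatorname{con}(p)$ consists of $\triangleleft_e,\triangleleft_\sigma,\triangleleft_\tau,\triangleleft_{\sigma\tau}$.

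Let $q$ have entry $+1$ on $\{i,j\}$ and $\{i+1,j+1\}$, entry $-1$ on $\{i+1,j\}$ and $\{i,j+1\}$, and zeros elsewhere. Then $\sigma q=\tau q=-q$. If $s\cdot q\ne0$, then for small $\varepsilon>0$ the axes chosen for $p+\varepsilon q$ are, up to reversal, exactly $\{\triangleleft_e,\triangleleft_{\sigma\tau}\}$ or exactly $\{\triangleleft_\sigma,\triangleleft_\tau\}$. Either case violates splicing after position $i+1$. So $s\cdot q=0$, that is,

$$s_{i,j+1}=s_{ij}+s_{i+1,j+1}-s_{i+1,j}.$$

Induction on the distance gives $s_{ij}=c(j-i-1)$. By (2) and (3), $f$ is FT. ∎

## 6 Reinforcement Alone Is Not Enough

Consistency with linearity prescribes the outcome on many profiles, and every axis is the unique outcome, up to reversal, on one of them. One might hope that this makes a symmetry assumption unnecessary. It does not.

**Theorem 4.** *For every prime $m\ge17$, there is an axis rule that satisfies anonymity, reinforcement, continuity, and consistency with linearity, but is not a scoring rule.*

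We start from a scoring rule and deform it on a region containing no linear profiles. In this proof, we identify each axis with its reverse. We call singletons and $C$ *trivial* ballots.

*Proof.* **Six special axes.** Identify $C$ with $\mathbb Z_m$. For $k\in[1,6]$, let $x_k$ list the candidates $b_k,b_k+k,b_k+2k,\dots$, where $(b_1,\dots,b_6)=(3,10,4,11,5,12)$.

No two of these axes share a non-trivial interval. For intervals of size $m-1$, this holds because the twelve endpoints $b_k$ and $b_k-k$ are distinct. An interval $A$ of $x_k$ with $2\le|A|\le m-2$ satisfies $|(A+d)\setminus A|=1$ only for $d=\pm k$, so it determines $k$.

Let $B_1,B_2,B_3$ be the complements of $\{9\},\{13\},\{14\}$. None is an interval of a special axis. No axis makes all three of them intervals, since an axis has only two endpoints.

**Two subdivisions of $\mathbb R^3$.** Let $e_1,e_2,e_3$ be the unit vectors and $o=(1,1,1)$. Let $\ell_1,\dots,\ell_6$ be the coordinate functions and their negatives. The cones $F_j=\{v:\ell_j(v)=\|v\|_\infty\}$ are spanned by the faces of the cube $[-1,1]^3$. Obtain cones $G_j$ from them by replacing the generator $-o$ with $v^*=(-1,-2,-3)$. Up to sign, this is the example of Fulton (1993).

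Let $N$ be the cone spanned by the vectors $a_i=2e_i-o$. Both $-o=a_1+a_2+a_3$ and $v^*=\frac52a_1+2a_2+\frac32a_3$ are interior to $N$. The cross-section of each of the three altered cones is a square in which the corner $(-1,-1)$ has moved to $(-2,-3)$, $(-\frac12,-\frac32)$, or $(-\frac13,-\frac23)$. Each is still a strictly convex quadrilateral. So the $G_j$ are convex, cover $\mathbb R^3$, meet in common faces, and agree with the $F_j$ outside $N$.

**A scoring rule.** Let $t_j$ be the vector among $e_1,e_2,e_3,4o-9e_1,4o-9e_2,4o-9e_3$ that lies in the interior of $F_j$. Define $\psi(A)\in\mathbb R^3$ by

$$\psi(A)=\begin{cases}0&\text{if $A$ is trivial},\\ 2o-7e_i&\text{if }A=B_i,\\ t_j&\text{if $A$ is a non-trivial interval of }x_j,\\ e_1&\text{otherwise,}\end{cases}$$

and extend $\psi$ additively to profiles. Set

$$c(A,x_j)=\|\psi(A)\|_\infty-\ell_j(\psi(A))+\delta(A),$$

where $\delta(A)=1$ if $A$ is an interval of no special axis, and $\delta(A)=0$ otherwise. For a non-special axis $z$, let $c(A,z)$ be $0$ if $A$ is an interval of $z$, and $400$ otherwise. These costs are zero exactly on intervals, so they induce a rule $f_0$ that is consistent with linearity. The cheapest special axes on a profile $p$ are the $x_j$ with $\psi(p)\in F_j$.

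Call $p$ *twisted* if it contains a non-trivial ballot and $\psi(p)\in N$.

*Claim: a twisted profile is not linear, and on it every special axis is strictly cheaper than every non-special axis.*

Let $n_i$ be the number of copies of $B_i$, and let $r$ count the other non-trivial ballots. Put $L_i(v)=2(v_1+v_2+v_3)+v_i$. Then $L_i(\psi(B_j))$ is $-7$ if $i=j$ and $0$ otherwise, and $1\le L_i(t_j)\le10$. Since $L_i(a_j)\in\{-1,-3\}$, we have $0\le-L_j\le-3L_i$ on $N$. Applying these inequalities to $\psi(p)$ gives

$$r\le7n_i\qquad\text{and}\qquad 7n_j\le21n_i+10r\le 91n_i\qquad\text{for all }i,j.$$

So with $\nu=\min_in_i$, there are at most $34\nu$ non-trivial ballots. In particular $\nu>0$, so $p$ is not linear. A special axis costs at most $11\cdot34\nu=374\nu$. A non-special axis breaks some $B_i$ and so costs at least $400\nu$. This proves the claim.

**The deformed rule.** Let $f(p)=\{x_j:\psi(p)\in G_j\}$ if $p$ is twisted, and $f(p)=f_0(p)$ otherwise. This rule is anonymous, and by the claim it is consistent with linearity. The claim also gives the following description:

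- a non-special axis is in $f(p)$ if and only if it is in $f_0(p)$;
- $x_j\in f(p)$ if and only if $\psi(p)\in G_j$ and $c(p,x_j)\le c(p,z)$ for all non-special $z$.

So each axis is chosen on a closed convex cone of profiles. This gives continuity and the inclusion $f(p)\cap f(q)\subseteq f(p+q)$.

For the rest of reinforcement, let $x\in f(p)\cap f(q)$ and $y\in f(p+q)$. We show that $y\in f(p)\cap f(q)$.

- If $x$ is not special, then none of the three profiles is twisted, and reinforcement of $f_0$ applies.
- If $x$ is special and $y$ is not, then $p+q$ is not twisted, so $x$ and $y$ have equal cost on it. Since $x$ is weakly cheaper on both $p$ and $q$, they have equal cost on each. So neither profile is twisted, and $f=f_0$ chooses $y$ on both.
- If $x=x_j$ and $y=x_k$, then $\psi(p)$ and $\psi(q)$ lie in $G_j$, and their sum lies in the face $G_j\cap G_k$. So both lie in this face. If $p$ is twisted, then $y\in f(p)$ by definition. Otherwise $\psi(p)\in F_j\cap F_k$, so $y$ has the same cost as $x$ and is chosen. The same applies to $q$.

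**The rule is not a scoring rule.** Choose ballots $E_i$ with $\psi(E_i)=e_i$. The profile $p^*=\sum_i(B_i+E_i)$ has $\psi(p^*)=0$. It is twisted, and $f(p^*)$ consists of the six special axes. For $v\in\mathbb Z^3$ and large $k$, the special axes are still strictly cheaper than all others on the profile $kp^*+\sum_iv_iE_i$. So $f$ selects $\{x_j:v\in G_j\}$ there.

Suppose that some cost function induces $f$. The special axes tie on $p^*$, so there are linear functions $\lambda_j$ on $\mathbb R^3$ such that, for integer $v$, we have $v\in G_j$ exactly when $\lambda_j(v)$ is minimal. Let $\mu=\min_j\lambda_j$.

The three square faces through $o$ are unaltered, and $\mu$ is linear on the cone over each. Hence $\mu$ agrees with one affine function on the seven cube vertices other than $-o$. Subtracting its linear part from every $\lambda_j$, we may assume that $\mu$ is a constant $\theta$ on these vertices.

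Each cone $G_j$ contains three linearly independent vertices among these seven, so $\lambda_j=\theta\ell_j$. The generator $v^*$ lies in the cones belonging to $-v_1$ and to $-v_2$, which gives $\theta=2\theta$. Hence all $\lambda_j$ are zero, and every $v$ lies in all six cones, a contradiction. ∎

## 7 Future Work

The main remaining question is whether weak shape reinforcement can be removed from statement (3) of Theorem 1. Our proof uses it only in Lemma 4, so a neutral counterexample would have to violate it in an instance where two of the three changes are $h_1$ and $h_2$. The construction of Theorem 4 does not appear to have a neutral version.

It would also be interesting to drop continuity, which should lead to lexicographic combinations of scoring rules. Finally, Corollary 1 turns invariance axioms into equations on costs, as in Theorem 3. This may lead to characterizations of Ballot Completion, Minimum Swaps, and Minimum Flips.
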